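# Exact Solution of the Single-Server Queue with Linear Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1956 Clarke reduced the transient law of the $M_t/M_t/1$ queue to a Volterra equation, which he solved when the arrival and service rates are proportional. We solve the problem for arbitrary linear rates. The transition probabilities come from contour integrals of elementary functions against a Laplace transform of the Brownian excursion. The probability that the queue never empties is a series of Airy or parabolic cylinder functions. We deduce the ruin probability for exponential claims under a linearly growing premium rate, and an exact solution of Burgers turbulence with exponential shot noise.

*2020 Mathematics subject classification*: Primary 60K25; Secondary 60J27, 33C10, 34B24, 35R60.

*Keywords*: Time-dependent queues; Busy period; Brownian excursion area; Airy functions; Ruin probability; Burgers turbulence.

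## 1. Introduction

The single-server queue with time-dependent rates was studied by Clarke [2], who reduced its transient law to a Volterra integral equation and solved that equation for constant traffic intensity. Our aim is to determine this law explicitly when the arrival and service rates are linear functions of time (Theorem 1.1 and Corollary 1.2). This case includes Newell's model [19] of a queue passing through saturation.

Later exact treatments of general rates [15, 23] again leave a boundary function to be computed from an integral equation or term by term. Knessl and Yang [12] found a further solvable case, with constant service rate $\mu$ and traffic intensity $(c_1-c_2\mu t)^{-2}$. For linear rates there are asymptotic expansions and diffusion approximations [1, 16, 19], and Knessl [11] solved the approximating diffusion exactly. To our knowledge, the queue itself had remained unsolved.

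Let $N_\lambda(s,t)$ and $N_\mu(s,t)$ count the points in $(s,t]$ of independent Poisson processes with intensities $\lambda$ and $\mu$. A point of the first is an arrival. A point of the second is a departure, unless the queue is empty. With $X=N_\lambda-N_\mu$, the number of customers is
$$Q(t)=\max\Big\{Q(s)+X(s,t),\ \max_{s\le y\le t}X(y,t)\Big\}.\tag{1.1}$$
For $m,n\ge1$, let $k_{mn}(s,t)$ be the probability, given $Q(s)=m$, that $Q(t)=n$ and $Q>0$ on $[s,t]$. Put $\Lambda(t)=\int_0^t\lambda$, $M(t)=\int_0^t\mu$ and
$$K_{mn}(s,t)=e^{\Lambda(t)-\Lambda(s)+M(t)-M(s)}\,k_{mn}(s,t).$$
A busy period begun at time $s$ ends at time $t$ with density $f(s,t)=\mu(t)k_{11}(s,t)$.

Now let $\lambda$ and $\mu$ be *linear*, that is, polynomials of degree at most one. Set
$$q=\lambda\mu,\qquad \alpha=\lambda\mu'-\lambda'\mu,\qquad \beta=\lambda'\mu',\qquad \tau=t-s,\qquad \bar q=q\big(\tfrac{s+t}2\big).$$
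Both $\alpha$ and $\beta$ are constants. Let $\mathbf e$ be the standard Brownian excursion on $[0,1]$, with area $\mathcal B=\int_0^1\mathbf e$. Writing $x=\sqrt\beta/(2w)$, define
$$\Theta(w)=\mathbb E\exp\Big(\frac{\alpha\,\mathcal B}{\sqrt2\,w^{3/2}}-\frac{\beta}{2w^2}\int_0^1\mathbf e^2\Big),$$
$$W(s,t;w)=\sqrt{\frac{2x}{\sinh 2x}}\,\exp\Big(\tau^2w\,x\coth x+\frac{\bar q}{w}\,\frac{\tanh x}{x}-\frac{\alpha^2}{16w^3}\,\frac{x-\tanh x}{x^3}\Big).$$
The functions of $x$ here are even and regular at $0$, and all powers are principal. Define elementary functions $W_{mn}$ by $W_{11}=W/(\lambda(s)\mu(t))$, $W_{0n}=W_{m0}=0$ and
$$W_{m+1,1}=-\frac{\partial_sW_{m1}+\mu(s)W_{m-1,1}}{\lambda(s)},\qquad W_{m,n+1}=\frac{\partial_tW_{mn}-\lambda(t)W_{m,n-1}}{\mu(t)}.\tag{1.2}$$
Finally, fix $R>\sqrt{|\beta|}$. The contour $\mathcal H$ comes from infinity along $\arg w=-3\pi/4$, follows $|w|=R$ counterclockwise, and leaves along $\arg w=3\pi/4$.

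Our main result is as follows.

**Theorem 1.1.** *Let $s<t$, and let $\lambda,\mu$ be linear and positive on $[s,t]$. For all $m,n\ge1$,*
$$K_{mn}(s,t)=\frac1{2\pi i}\int_{\mathcal H}W_{mn}(s,t;w)\,\Theta(w)\,dw.\tag{1.3}$$

If a rate vanishes at an endpoint, $K_{mn}$ is obtained by continuity.

**Corollary 1.2.** *For $m\ge0$ and $n\ge1$, the transient law is given by (1.3) and*
$$\mathbb P\big(Q(t)\ge n\mid Q(s)=m\big)=\int_s^t\lambda(y)k_{1n}(y,t)\,dy+\sum_{j=1}^mk_{jn}(s,t).$$

*Proof.* We use (1.1). The event $\max_yX(y,t)\ge n$ occurs exactly when there is an arrival epoch $y\in(s,t]$ for which $1+X(y,\cdot)$ stays positive and ends at $n$. Such an epoch is unique, being the supremum of $\{z:X(z,t)\ge n\}$. Mecke's formula [13] gives the integral. On the complementary event put $j=n-X(s,t)$. Then $j+X(s,\cdot)=n-X(\cdot,t)$ is a positive path from $j$ to $n$, and $Q(t)\ge n$ if and only if $j\le m$. ∎

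When one rate is constant, only the moments of $\mathcal B$ enter. By Takács [21],
$$c_k:=\frac{\mathbb E\,\mathcal B^k}{2^{k/2}k!}=\frac{4\sqrt\pi\,T_k}{2^k\,\Gamma(\frac{3k-1}2)},\qquad T_0=-\frac12,\qquad T_k=\frac{3k-4}4T_{k-1}+\sum_{j=1}^{k-1}T_jT_{k-j}.$$

**Corollary 1.3.** *If one rate is constant and the other is linear, then*
$$\lambda(s)\mu(t)K_{11}(s,t)=\sum_{l,j,k\ge0}\frac{\bar q^{\,l}}{l!}\,\frac{(-\alpha^2/48)^j}{j!}\,c_k\alpha^k\,\frac{\tau^{2l+6j+3k-2}}{\Gamma(l+3j+3k/2)}.$$

*Proof.* Here $W=\exp\big(\tau^2w+\bar q/w-\alpha^2/(48w^3)\big)$. Expand $e^{-\tau^2w}W\Theta$ in powers of $w^{-1/2}$, uniformly on $\mathcal H$, and apply Hankel's formula
$$\frac1{2\pi i}\int_{\mathcal H}e^{\tau^2w}w^{-z}\,dw=\frac{\tau^{2z-2}}{\Gamma(z)}.\tag{1.4}$$
∎

For constant rates we have $\alpha=0$, and we recover the classical density $f=\sqrt{\mu/\lambda}\,e^{-(\lambda+\mu)\tau}I_1(2\tau\sqrt{\lambda\mu})/\tau$.

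The earlier result closest to Corollary 1.3 is combinatorial. When $\mu$ is constant, the Taylor coefficients of $K_{11}$ count certain Young tableaux with walls (see the Appendix). Lin, Liu, Liu, Liu and Xin [14] proved a semi-closed formula for these numbers. They do not consider queues, but their formula can be read as another series for this one function.

Our second result concerns the infinite horizon. Let $\psi_m(s)$ be the probability that a queue with $m$ customers at time $s$ never empties. Suppose that the arrival rate grows faster than the service rate. After a shift of time,
$$\lambda(t)=bt,\qquad \mu(t)=c+dt,\qquad b>d\ge0,\qquad \max(c,d)>0.\tag{1.5}$$
Let $E_j$ and $\phi_j$ be the Dirichlet eigenvalues and orthonormal eigenfunctions of $-\partial_r^2+4q(r)$ on $(0,\infty)$. They are explicit:

- If $d=0$, put $\gamma=(4bc)^{1/3}$ and let $z_j$ be the zeros of $\mathrm{Ai}$. Then $E_j=-\gamma^2z_j$ and $\phi_j(r)=\gamma^{1/2}\mathrm{Ai}(z_j+\gamma r)/\mathrm{Ai}'(z_j)$.
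- If $d>0$, then $\phi_j$ is a multiple of the parabolic cylinder function $D_{\nu_j}\big(2(bd)^{1/4}(r+\frac c{2d})\big)$, where the orders $\nu_j$ are those for which it vanishes at $r=0$. The eigenvalue is $E_j=2\sqrt{bd}\,(2\nu_j+1)-bc^2/d$.

Set
$$u_*=\frac{\operatorname{artanh}\sqrt{d/b}}{2\sqrt{bd}},\qquad C_*=\sqrt{\frac{b-d}{2\pi}}\,\exp\frac{c^2(2bu_*-1)}{2d}.$$
For $d=0$ we take the limits $u_*=1/(2b)$ and $C_*=\sqrt{b/(2\pi)}\,e^{c^2/(6b)}$.

**Theorem 1.4.** *Assume (1.5), $s\ge0$ and $\mu(s)\ge0$. For $a\in\mathbb C$ and $\xi^2=s^2-2a/b$,*
$$\sum_{m\ge1}\psi_m(s)\frac{a^m}{m!}=\frac{e^{\Lambda(s)+M(s)}}{C_*}\sum_{j\ge1}e^{-u_*E_j}\,\phi_j\Big(\frac{s+\xi}2\Big)\phi_j\Big(\frac{s-\xi}2\Big).\tag{1.6}$$
*In particular, for $d=0$ and $s>0$,*
$$\psi_1(s)=\frac{\gamma^2}{2bs}\sqrt{\frac{2\pi}b}\;e^{\frac{bs^2}2+cs-\frac{c^2}{6b}}\sum_{j\ge1}e^{\gamma^2z_j/(2b)}\frac{\mathrm{Ai}(z_j+\gamma s)}{\mathrm{Ai}'(z_j)},\qquad \psi_1(0)=e^{-c^2/(6b)}\,\mathbb E\,e^{-2c\mathcal B/\sqrt b}.\tag{1.7}$$

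No heavy-traffic limit is taken in these formulas: the Brownian excursion describes the discrete queue exactly.

We prove Theorem 1.1 in Section 2. Section 3 proves Theorem 1.4 and applies it to ruin and to saturation. In Section 4 the two theorems are combined to solve Burgers turbulence with shot noise. Section 5 lists open problems, and the Appendix checks some expansions.

## 2. Proof of Theorem 1.1

The proof has four steps.

1. We extend the functions $K_{m1}$ to a function $g$ of one more variable, and show that $g$ is the transformation kernel between two Sturm–Liouville equations (Proposition 2.1).
2. We invert this relation to get a spectral formula for $K_{11}$ (Theorem 2.2).
3. For linear rates we express the two ingredients of that formula through $W$ and $\Theta$ (Lemmas 2.4 and 2.5).
4. We sum the spectral series, and recover every $K_{mn}$ by solving the Kolmogorov equations for the highest index.

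The first two steps work for all real functions $\lambda,\mu$, of any sign, such that
$$\lambda''=\kappa\lambda,\qquad \mu''=\kappa\mu\tag{2.1}$$
for some constant $\kappa$. We assume only (2.1) in Subsections 2.1 and 2.2.

### 2.1. An extension of $K_{m1}$

Conditioning on the jump times gives
$$K_{mn}(s,t)=\sum_{\text{paths}}\ \int_{s<t_1<\dots<t_N<t}\ \prod_{i=1}^N\chi_i(t_i)\,dt_i.\tag{2.2}$$
The sum is over all $\pm1$ paths from $m$ to $n$ in $\{1,2,\dots\}$, and $N$ is the length of the path. The function $\chi_i$ is $\lambda$ or $\mu$ according as the $i$th step is up or down.

We take (2.2) as the definition for rates of any sign and for complex $s,t$, integrating along the segment. If $|\lambda|,|\mu|\le C$ there, the series is dominated by $\sum_{N\ge|m-n|}(2C|\tau|)^N/N!$. So $K_{mn}$ is entire in $(s,t)$, and locally bounded uniformly in $m,n$. For linear rates it is also entire in their four coefficients. With $K_{0n}=K_{m0}=0$, we have $K_{mn}(t,t)=\delta_{mn}$ and
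$$-\partial_sK_{mn}=\lambda(s)K_{m+1,n}+\mu(s)K_{m-1,n},\qquad \partial_tK_{mn}=\lambda(t)K_{m,n-1}+\mu(t)K_{m,n+1}.\tag{2.3}$$

Fix $t$. As in Clarke's approach, we pass to an exponential generating function. With $a=\Lambda(\eta)-\Lambda(\xi)$, put
$$G(\xi,\eta)=\mu(t)\sum_{m\ge1}\frac{a^m}{m!}K_{m1}(\eta,t).$$
Then $G_\xi=-\lambda(\xi)\mu(t)\sum_{m\ge0}\frac{a^m}{m!}K_{m+1,1}(\eta,t)$. When we differentiate this in $\eta$ and use (2.3), the terms containing $\lambda(\eta)$ cancel. Hence
$$G_{\xi\eta}=\lambda(\xi)\mu(\eta)G,\qquad G(\eta,\eta)=0,\qquad G_\xi(\xi,t)=-\lambda(\xi)\mu(t).\tag{2.4}$$

Under (2.1) this equation separates. Both $\alpha=\lambda\mu'-\lambda'\mu$ and $\beta=\lambda'\mu'-\kappa\lambda\mu$ have zero derivative. Let $h''=\kappa h$, $h(0)=0$, $h'(0)=1$, so that $h'^2=1+\kappa h^2$. We have
$$\lambda(\sigma-r)=\lambda(\sigma)h'(r)-\lambda'(\sigma)h(r),\qquad \mu(\sigma+r)=\mu(\sigma)h'(r)+\mu'(\sigma)h(r).$$
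Multiplying gives
$$\lambda(\sigma-r)\mu(\sigma+r)=q(\sigma)-v(r),\qquad v=\beta h^2-\alpha hh'.\tag{2.5}$$
For linear rates, $v(r)=\beta r^2-\alpha r$.

Put $g(\sigma,r)=G(\sigma-r,\sigma+r)$ and $\ell=t-\sigma$. By (2.4), (2.5) and the definition of $G$,
$$g_{\sigma\sigma}-4q(\sigma)g=g_{rr}-4v(r)g,\qquad (g_\sigma-g_r)(\sigma,\ell)=-2\big(q(\sigma)-v(\ell)\big),\tag{2.6}$$
$$g(\sigma,0)=0,\qquad g_r(\sigma,0)=2\lambda(\sigma)\mu(t)K_{11}(\sigma,t).\tag{2.7}$$
Define $\varphi(r,E)$ and $S(\sigma,t;E)$ by
$$-\varphi_{rr}+4v\varphi=E\varphi,\qquad \varphi=0,\ \ \varphi_r=1\ \text{ at } r=0,$$
$$-S_{\sigma\sigma}+4qS=ES,\qquad S=0,\ \ S_\sigma=-1\ \text{ at } \sigma=t.$$
The next result identifies $g$ as a transformation kernel in the sense of Gelfand and Levitan [6].

**Proposition 2.1.** *For $\sigma\le t$ and every $E$,*
$$S(\sigma,t;E)=\varphi(\ell,E)+\int_0^\ell g(\sigma,r)\varphi(r,E)\,dr.$$

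*Proof.* Let $I(\sigma)$ be the integral. With the boundary terms evaluated at $r=\ell$,
$$I''=-(2g_\sigma-g_r)\varphi+g\varphi_r+\int_0^\ell g_{\sigma\sigma}\varphi\,dr.$$
By the first equation of (2.6) and two integrations by parts, the last integral equals $(4q(\sigma)-E)I+g_r\varphi-g\varphi_r$. Nothing arises at $r=0$, where $g=\varphi=0$. The second equation of (2.6) now gives
$$I''=(4q(\sigma)-E)I+4\big(q(\sigma)-v(\ell)\big)\varphi(\ell,E).$$
Adding $\varphi_{rr}(\ell,E)=(4v(\ell)-E)\varphi(\ell,E)$ shows that $\varphi(\ell,E)+I$ solves the equation of $S$. At $\sigma=t$ it has value $0$ and derivative $-1$. ∎

### 2.2. A spectral formula for $K_{11}$

Fix $s<t$ and $L>\tau$. We allow $L=\infty$ if $v(r)\to+\infty$ as $r\to\infty$. The Dirichlet operator $-\partial_r^2+4v$ on $(0,L)$ then has discrete spectrum $E_1<E_2<\cdots$. Put
$$\varphi_j=\varphi(\cdot,E_j),\qquad \rho_j=\Big(\int_0^L\varphi_j^2\Big)^{-1}.$$

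We use two standard facts [20, 22]. First, $\sum_j\rho_j/(1+E_j^2)<\infty$. Second, the heat kernel is given by both the eigenfunction expansion and the Feynman–Kac formula:
$$p^D_u(r,r')=\sum_j\rho_je^{-uE_j}\varphi_j(r)\varphi_j(r')=\frac{e^{-(r-r')^2/(4u)}}{\sqrt{4\pi u}}\;\mathbb E\Big[e^{-4\int_0^uv(B)};\ 0<B<L\Big].\tag{2.8}$$
Here $B$ is the bridge from $r$ to $r'$, of duration $u$, of a Brownian motion with variance $2$ per unit time.

Gronwall's inequality gives $|\varphi(r,E)|\le Ce^{C\sqrt{|E|}}$ for $r$ in any compact subset of $\mathbb C$. So the series in (2.8) converges locally uniformly for $\operatorname{Re}u>0$ and $r,r'\in\mathbb C$, and may be differentiated termwise.

**Theorem 2.2.** *Under (2.1),*
$$2\lambda(s)\mu(t)K_{11}(s,t)=\lim_{u\downarrow0}\sum_j\rho_je^{-uE_j}S(s,t;E_j).$$

*Proof.* Let $P_u(r)=\partial_{r'}p^D_u(r,0)=\sum_j\rho_je^{-uE_j}\varphi_j(r)$. By Proposition 2.1, the sum in the theorem equals
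$$P_u(\tau)+\int_0^\tau g(s,r)P_u(r)\,dr.$$
Since $v$ is bounded below on $(0,L)$, (2.8) and the reflection principle give
$$0\le P_u(r)\le e^{Cu}\,\frac{r\,e^{-r^2/(4u)}}{2\sqrt\pi\,u^{3/2}}.$$
Thus $P_u(\tau)\to0$ and $\int_0^Lr^2P_u(r)\,dr\to0$. The series for $P_u$ also converges in $L^2$, so $\int_0^L\varphi_1P_u=e^{-uE_1}\to1$.

The function $\varphi_1$ is bounded and equals $r+O(r^2)$ near $0$. Therefore
$$g(s,r)\mathbf 1_{r\le\tau}-g_r(s,0)\varphi_1(r)=O(r^2)\qquad\text{on }(0,L).$$
The limit is thus $g_r(s,0)$, which is given by (2.7). ∎

**Remark 2.3.** Under (2.1) the curve $(\Lambda,M)$ lies on a conic. In the variables $\Lambda(\xi),M(\eta)$, equation (2.4) is the Klein–Gordon equation, and $(\sigma,r)$ is one of its separable coordinate systems, which were classified by Kalnins [10]. After a change of time, Clarke's case has constant rates, and that of Knessl and Yang has rates proportional to $e^{\pm\sqrt\kappa\,t}$. So Theorem 2.2 covers both. For $\kappa\ne0$, the functions $S$ and $\varphi$ are in general of Mathieu type.

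### 2.3. Two key lemmas

From now on the rates are linear. Suppose $\beta>0$, and put $\omega=2\sqrt\beta$. Since $q'^2-4\beta q=\alpha^2$, we have $4q(y)=\omega^2(y-y_0)^2-\alpha^2/\beta$ for some $y_0$. By Mehler's formula [20], the heat kernel of $-\partial_y^2+4q$ on the whole line is
$$p_u(s,t)=\sqrt{\frac{\omega}{2\pi\sinh2\omega u}}\,\exp\Big(\frac{\alpha^2u}\beta-\frac{\omega\tau^2}4\coth\omega u-\omega\big(\tfrac{s+t}2-y_0\big)^2\tanh\omega u\Big).$$
Comparing this with the definition of $W$, we obtain
$$p_u(s,t)=\frac{e^{-\tau^2/(4u)}}{\sqrt{4\pi u}}\,\mathbb E\,e^{-4\int_0^uq(B)}=\frac{W\big(s,t;-\frac1{4u}\big)}{\sqrt{4\pi u}},\tag{2.9}$$
where $B$ runs from $s$ to $t$. For $\beta=0$ we define $p_u$ by the middle expression, and (2.9) remains true by continuity.

**Lemma 2.4.** *If $\beta>0$ and $s<t$, then*
$$S(s,t;E)=\frac{\sqrt\pi}2\cdot\frac1{2\pi i}\int_{\mathcal H}W(s,t;w)\,e^{-E/(4w)}\,w^{-3/2}\,dw.$$

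*Proof.* The function $e^{-\tau^2w}W$ is holomorphic for $|w|>\sqrt\beta$, including $w=\infty$, where it equals $1$. Hence the integral converges, does not depend on $R$, and may be differentiated in $s$.

By (2.9), the equation $\partial_up_u=(\partial_s^2-4q(s))p_u$ becomes
$$(\partial_s^2-4q(s))W=4w^2\partial_wW+2wW.$$
This holds for $w<0$, and so for all $|w|>\sqrt\beta$. It follows that
$$(\partial_s^2-4q(s)+E)\big(We^{-E/(4w)}w^{-3/2}\big)=4\,\partial_w\big(We^{-E/(4w)}w^{1/2}\big).$$
The right side integrates to zero along $\mathcal H$. Thus the claimed expression solves the equation of $S$ for $s<t$.

Now write $We^{-E/(4w)}=e^{\tau^2w}\sum_{n\ge0}A_nw^{-n}$. Here $A_0=1$, and $|A_n|\le CR_1^n$ for some $R_1<R$, uniformly for $s$ near $t$. By (1.4) the claimed expression equals
$$\frac{\sqrt\pi}2\sum_{n\ge0}\frac{A_n\tau^{2n+1}}{\Gamma(n+3/2)}=\tau+O(\tau^3).$$
So it also has the initial values of $S$. ∎

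The second lemma evaluates $\theta(u)=\sum_j\rho_je^{-uE_j}$, which is holomorphic for $\operatorname{Re}u>0$. For $\beta=0$ it is the formula of Darling and Louchard for the excursion area; see [9].

**Lemma 2.5.** *If $v(r)\to+\infty$ and $L=\infty$, then for $u>0$,*
$$\theta(u)=\frac{\Theta(1/(4u))}{2\sqrt\pi\,u^{3/2}}.$$

*Proof.* We have $\theta(u)=\lim_{\varepsilon\downarrow0}p_u^D(\varepsilon,\varepsilon)/\varepsilon^2$. The bridge from $\varepsilon$ to $\varepsilon$ stays positive with probability $1-e^{-\varepsilon^2/u}$. Conditioned on this event, it converges weakly to $\sqrt{2u}\,\mathbf e(\cdot/u)$, by Durrett, Iglehart and Miller [4]. The functional in (2.8) is bounded and continuous on nonnegative paths. Hence
$$\theta(u)=\frac1{u\sqrt{4\pi u}}\,\mathbb E\exp\Big(-4u\int_0^1v(\sqrt{2u}\,\mathbf e)\Big).$$
Now insert $v(r)=\beta r^2-\alpha r$. ∎

### 2.4. Finishing the proof of Theorem 1.1

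We first prove, for all real linear $\lambda,\mu$ and all $s<t$, that
$$\lambda(s)\mu(t)K_{11}(s,t)=\frac1{2\pi i}\int_{\mathcal H}W(s,t;w)\Theta(w)\,dw.\tag{2.10}$$

Recall that $\mathbb P(\max\mathbf e>y)=O(y^2e^{-2y^2})$ [3]. So $\mathbb E\exp(\zeta_1\mathcal B+\zeta_2\int_0^1\mathbf e^2)$ is holomorphic for $\zeta_1\in\mathbb C$ and $|\zeta_2|<2$. In particular, $\Theta$ is holomorphic and bounded for $|w|\ge R/2$, $|\arg w|\le3\pi/4$.

Suppose that $\beta>0$, and take $L=\infty$. The function
$$\tilde\theta(z)=\frac{\Theta(1/(4z))}{2\sqrt\pi\,z^{3/2}}$$
is holomorphic on $\Sigma=\{0<|z|\le1/(2R),\ |\arg z|\le3\pi/4\}$. By Lemma 2.5, it agrees with $\theta$ on the part of $\Sigma$ where $\operatorname{Re}z>0$.

Let $0<u\le1/(4R)$. Apply Lemma 2.4 with the radius of $\mathcal H$ enlarged to $1/(2u)$. On this contour $|1/(4w)|\le u/2$, so we may sum under the integral sign:
$$\sum_j\rho_je^{-uE_j}S(s,t;E_j)=\frac{\sqrt\pi}2\cdot\frac1{2\pi i}\int_{\mathcal H}W\,\tilde\theta\Big(u+\frac1{4w}\Big)w^{-3/2}\,dw.$$
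Whenever $|w|\ge R$ and $|\arg w|\le3\pi/4$, the point $z=u+1/(4w)$ lies in $\Sigma$ and satisfies $|z|\ge1/(4\sqrt2\,|w|)$. We may therefore shrink the radius back to $R$, and $\tilde\theta(z)w^{-3/2}$ is bounded on $\mathcal H$ uniformly in $u$. As $u\downarrow0$, it tends to $4\Theta(w)/\sqrt\pi$. Dominated convergence and Theorem 2.2 give (2.10) for $\beta>0$.

Next let the four coefficients of $\lambda,\mu$ range over a ball in $\mathbb C^4$ centred at the origin, and choose one $R$ for the whole ball. Both sides of (2.10) are holomorphic there. They agree at the real points with $\beta>0$, which form a nonempty open subset of $\mathbb R^4$. Hence they agree everywhere, and (2.10) holds in general.

This is (1.3) for $m=n=1$. Each derivative of $W$ in $s$ and $t$ is bounded on $\mathcal H$ by a power of $|w|$ times $e^{\tau^2\operatorname{Re}w}$, locally uniformly in $s<t$. So we may differentiate under the integral sign. By (1.2) and (2.3), the two sides of (1.3) satisfy the same recurrences. Induction on $m$ with $n=1$, and then on $n$, proves the theorem. ∎

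## 3. Proof of Theorem 1.4

### 3.1. A ratio of heat kernels

Under (1.5) we have $\alpha=-bc$ and $\beta=bd$, so that $v=q$. The two Sturm–Liouville operators of Section 2 coincide, and we use their heat kernel as a solution of the differential equation in (2.4).

Take $L=\infty$. On $\Omega=\{(\xi,\eta):0\le\xi\le\eta,\ \mu(\eta)\ge0\}$, put $\sigma=(\eta+\xi)/2$, $r=(\eta-\xi)/2$ and
$$U(\xi,\eta)=p^D_{u_*}(\sigma,r),\qquad \Phi(\xi,\eta)=\frac{p^D_{u_*}(\sigma,r)}{p_{u_*}(\sigma,r)}.$$
The time $u_*$ is chosen so that $\tanh(\omega u_*)/\omega=1/(2b)$. The three terms of the exponent of $W$ in (2.9) then become $-b\xi^2/2$, $-c\eta-d\eta^2/2$ and $c^2(2bu_*-1)/(2d)$. Also $\omega/\sinh(2\omega u_*)=b-d$. Thus, with limits taken when $d=0$,
$$p_{u_*}(\sigma,r)=C_*\,e^{-\Lambda(\xi)-M(\eta)}.\tag{3.1}$$

**Lemma 3.1.** *We have $0\le\Phi\le1$, and $\Phi\to1$ as $\min(\sigma,r)\to\infty$.*

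*Proof.* By (2.8) and (2.9), $\Phi$ is the probability of staying positive for the bridge from $\sigma$ to $r$ reweighted by $e^{-4\int q(B)}$. Since $q$ is convex and of degree at most two, the reweighted process is Gaussian, with a covariance that does not depend on $\sigma$ or $r$. Its mean $m$ solves $m''=8q'(m)$ with these endpoint values. Therefore
$$m(y)=\sigma\,\frac{\sinh2\omega(u_*-y)}{\sinh2\omega u_*}+r\,\frac{\sinh2\omega y}{\sinh2\omega u_*}+m_0(y),$$
where $m_0$ does not depend on $\sigma$ or $r$. The two ratios, read as limits when $\omega=0$, are nonnegative, and their sum is bounded away from zero. So $\min m\to\infty$, while the centred process keeps a fixed law on continuous paths. ∎

**Proposition 3.2.** *For $(\xi,\eta)\in\Omega$ and $a=\Lambda(\eta)-\Lambda(\xi)$,*
$$\sum_{m\ge1}e^{-a}\frac{a^m}{m!}\,\psi_m(\eta)=\Phi(\xi,\eta).$$

*Proof.* Termwise differentiation of (2.8), together with (2.5), gives
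$$U_{\xi\eta}=(q(\sigma)-q(r))U=\lambda(\xi)\mu(\eta)U.$$
Integrate this over $[\xi,\eta]\times[\eta,y]$. We have $U(\eta,\eta)=0$. By (3.1) and Lemma 3.1, both $U(\xi,y)$ and $U(\eta,y)$ tend to $0$ as $y\to\infty$. Hence
$$U(\xi,\eta)=\int_\xi^\eta\!\!\int_\eta^\infty\lambda(\xi')\mu(\eta')U(\xi',\eta')\,d\eta'\,d\xi'.$$

Let $\xi_1<\xi_2<\cdots$ be the points of $N_\lambda$ after $\xi$, and let $\eta_1<\eta_2<\cdots$ be the points of $N_\mu$ after $\eta_0=\eta$. By (3.1), the last equation says that $\Phi(\xi,\eta)=\mathbb E[\Phi(\xi_1,\eta_1);\,\xi_1<\eta_0]$. Iterating,
$$\Phi(\xi,\eta)=\mathbb E\big[\Phi(\xi_n,\eta_n);\ \xi_k<\eta_{k-1}\text{ for }1\le k\le n\big].$$
Almost surely $\Lambda(\xi_n)\sim n\sim M(\eta_n)$, so $\xi_n/\eta_n\to\sqrt{d/b}<1$. Lemma 3.1 and bounded convergence give
$$\Phi(\xi,\eta)=\mathbb P(\xi_k<\eta_{k-1}\text{ for all }k\ge1).$$
This is the probability that the queue is never empty when it starts at time $\eta$ with the arrivals of $(\xi,\eta]$. Their number is Poisson with mean $a$ and is independent of the future. ∎

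*Proof of Theorem 1.4.* For $s>0$, Proposition 3.2 and (3.1) give (1.6) for $0\le a\le bs^2/2$. The right side of (1.6) is an even entire function of $\xi$, hence an entire function of $a$. The left side is entire too, so (1.6) holds for all $a$. The case $s=0$ follows by continuity, since $|\psi_m(s)-\psi_m(0)|\le\Lambda(s)+M(s)$.

For $s>0$, the root $\xi$ near $s$ satisfies $(s-\xi)/2=a/(2bs)+O(a^2)$. Taking the coefficient of $a$, and then letting $s\downarrow0$ when $c\ge0$, we find
$$\psi_1(s)=\frac{e^{\Lambda(s)+M(s)}}{2bsC_*}\sum_j\rho_je^{-u_*E_j}\varphi_j(s),\qquad \psi_1(0)=\frac{\theta(u_*)}{2bC_*}.$$
For $d=0$ these are the two formulas in (1.7), the second by Lemma 2.5. ∎

### 3.2. Applications to ruin and to saturation

Consider an insurer with capital $a\ge0$ at time $s$. Premiums come in at rate $\lambda(t)$. Claims occur at the points of $N_\mu$, and their sizes are independent and exponential with mean $1$.

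**Corollary 3.3.** *Under the hypotheses of Theorem 1.4, let $F(a)$ be the right side of (1.6). The probability that ruin never occurs is $e^{-a}F'(a)$. For $a=0$ it equals $\psi_1(s)$, and the ruin time has the defective density $f(s,\cdot)$.*

*Proof.* Let $N$ be the unit Poisson process whose gaps are the claim sizes. The reserve at time $t$ is nonnegative if and only if $N_\mu(s,t)\le N(a+\Lambda(t)-\Lambda(s))$. So the ruin time is the first emptying time of the queue started with $1+N(a)$ customers. It is infinite with probability $\sum_{m\ge0}e^{-a}\frac{a^m}{m!}\psi_{m+1}(s)$. ∎

The same series describes a passage through saturation with no initial condition.

**Corollary 3.4.** *Let a queue run from time $-\infty$ with arrival rate $c>0$ and service rate $b|t|$ for $t\le0$. Then $\mathbb P(Q(-s)<n)=\psi_n(s)$ for $s\ge0$, where $\psi_n$ is given by (1.6) with $d=0$.*

*Proof.* Here $Q(-s)=\sup_{y\ge s}X(-y,-s)$. The process $y\mapsto n-X(-y,-s)$ starts from $n$, steps up at rate $by$, and steps down at rate $c$. It stays positive exactly when $Q(-s)<n$. ∎

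## 4. Burgers turbulence via the busy period

Let $Y$ be a two-sided, right-continuous compound Poisson process with $Y(0)=0$, rate $c$, and exponential jumps of mean $1$. Consider the equation $V_T+VV_x=0$ with the shot noise $V(\cdot,0)=-Y'$ as initial velocity. By the Hopf–Lax formula, the entropy solution at time $T=1/b$ is $V(x,T)=-bZ(x)$, where $x+Z(x)$ is the largest maximizer of
$$y\mapsto Y(y)-\tfrac b2(y-x)^2.$$
Since $Y$ is nondecreasing, $Z\ge0$.

When $Y$ is a Brownian motion instead, the law of $Z$ was found by Groeneboom [7]; see also Frachebourg and Martin [5]. For Lévy potentials with jumps of one sign, the Markov property of $Z$ is due to Menon and Srinivasan [18]. Potentials given by Poisson point processes form a different solvable class; see [8] and its references. What is new below is that all the ingredients are explicit for a Lévy potential with jumps.

We take $\lambda(t)=bt$ and $\mu(t)=c$. Thus $\psi_1$ is given by (1.7), $f$ by Corollary 1.3, and the law of $Q$ by Corollary 1.2.

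**Theorem 4.1.**

1. *The fluid at a given point is at rest with probability $\mathbb P(Z(0)=0)=e^{-c^2T/6}\,\mathbb E\,e^{-2c\sqrt T\,\mathcal B}$. On $(0,\infty)$, the variable $Z(0)$ has density $c\,\psi_1(s)\,\mathbb P(Q(s)=0\mid Q(0)=0)$.*
2. *The process $Z$ is stationary and Markov. Between jumps it decreases at unit speed while positive, and stays at $0$ once there. It jumps from $s\ge0$ to $t>s$ with rate density*
$$J(s,t)=b\,(t-s)\,f(s,t)\,\frac{\psi_1(t)}{\psi_1(s)}.$$

*Proof.* For $s\in\mathbb R$ and $y\ge0$, put $s_\pm=\max(\pm s,0)$ and
$$\Pi_s(y)=\tfrac b2\big((s+y)_+^2-s_+^2\big).$$
Let $\mathcal S_s$ be the set of paths that stay at or below $\Pi_s$ on $[0,\infty)$. These sets increase with $s$. By Corollary 3.3,
$$\Psi(s):=\mathbb P(Y\in\mathcal S_s)=e^{-cs_-}\psi_1(s_+).$$

(1) Up to a null set, $Z(0)=0$ means $Y\in\mathcal S_0$, so (1.7) gives the atom. Otherwise the maximizer is a jump time $s>0$, and we apply Mecke's formula. The condition to the right of $s$ is $Y(s+\cdot)-Y(s)\in\mathcal S_s$, which has probability $\psi_1(s)$.

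The condition to the left is independent of this. It reads $Y(s)-Y(y)>\Lambda(s)-\Lambda(y)$ for $0\le y<s$. Read the jump sizes backwards, starting with the one at $s$, as the gaps of a unit Poisson process $N$. Let $N_\mu$ count the other jumps. The condition becomes
$$N(\Lambda(s)-\Lambda(y))\le N_\mu(y,s)\qquad\text{for }0\le y<s.$$
By (1.1), its probability is $\mathbb P(Q(s)=0\mid Q(0)=0)$.

(2) Stationarity follows from that of the increments of $Y$. By the factorization in (1), given $Z(0)=s$ and the path of $Y$ up to $s$, the process $\tilde Y=Y(s+\cdot)-Y(s)$ has the law of $Y$ conditioned on $\mathcal S_s$. The map $x\mapsto x+Z(x)$ is nondecreasing. So the past of $Z$ is determined by the path up to $s$, and its future by $s$ and $\tilde Y$. This gives the Markov property.

Let $s'=\inf\{z:\tilde Y\in\mathcal S_z\}$. Then $Z(x)=(s-x)_+$ for $0\le x<s-s'$. Since $\tilde Y$ grows linearly, it touches $\Pi_{s'}$ at one of its jump times $y$, which is almost surely unique. At $x=s-s'$, the process $Z$ jumps to $t=s'+y$.

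Apply Mecke's formula to the jump at $y$. Its size is $\Delta=\Pi_{s'}(y)-\tilde Y(y-)$, so that $d\Delta=b(t-s'_+)\,ds'$ for fixed $y$. The density of $(s',t)$ is therefore
$$\frac1{\Psi(s)}\cdot c\,\mathbb E\Big[e^{-(\Pi_{s'}(y)-Y(y-))};\ Y\le\Pi_{s'}\text{ on }[0,y)\Big]\cdot b(t-s'_+)\,\psi_1(t).$$
The density and the tail of the jump law coincide. Hence the middle factor is the density at $y$ of the first passage of $Y$ above $\Pi_{s'}$. By Corollary 3.3, it equals $e^{-cs'_-}f(s'_+,t)$. So the density of $(s',t)$ is
$$\frac{\Psi(s')}{\Psi(s)}\,J(s'_+,t).$$
The first factor is the probability of no jump before $x=s-s'$, so $J$ is the jump rate.

In the same application of Mecke's formula, the increments after $y$ are conditionally independent of the earlier path and have the law of $Y$ conditioned on $\mathcal S_t$. The argument can therefore be repeated. Each jump of $Z$ uses a new jump of $Y$, so only finitely many occur in a bounded interval. ∎

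## 5. Concluding remarks, open problems

We have determined the transient law of the $M_t/M_t/1$ queue for all linear rates. By the Chapman–Kolmogorov equation, these transition probabilities compose to give those for piecewise linear rates. Theorem 2.2, together with (2.3), treats the larger class (2.1). The method depends on the separation (2.5), and it does not cover general rates; see Massey [17] for a survey of those.

Proposition 3.2 equates an infinite-horizon probability for two Poisson processes with the probability that a Gaussian bridge of finite duration stays positive. Our proof of it is analytic.

**Problem 5.1.** Is there a coupling that explains Proposition 3.2, or the formula for $\psi_1(0)$ in (1.7)?

**Problem 5.2.** Is there a comparable formula for $\lambda(t)=\lambda_0+\lambda_1\sin t$ and constant $\mu$?

## Appendix: Some expansions

**A.1.** Let $\lambda(t)=1+zt$ and $\mu=1$. In (2.2), write each factor $t_i$ as $\int_0^{t_i}dy$. The integrals become volumes of order polytopes, and
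$$K_{11}(0,t)=\sum_{n,k}b_{n,k}\,\frac{z^kt^{2n+k}}{(2n+k)!}.$$
Here $b_{n,k}$ counts the linear extensions of a $2\times n$ grid with one extra element below each of $k$ cells of its lower row, summed over the choices of these cells. These are the numbers studied in [14]. In Corollary 1.3 we have $\alpha=-z$, $\bar q=1+zt/2$ and $c_1=\sqrt\pi/4$. The coefficient of $z$ gives
$$b_{n,1}=\frac{(2n+1)!}{2\,(n!)^2}-2^{2n-1}=1,\ 7,\ 38,\ 187,\ \dots\qquad(n\ge1),$$
in agreement with [14].

**A.2.** Let $b=1$ and $d=0$. Since $\mathbb E\,\mathcal B=\sqrt{\pi/8}$ and $\mathbb E\,\mathcal B^2=5/12$, formula (1.7) gives
$$\psi_1(0)=1-c\sqrt{\pi/2}+\tfrac23c^2+O(c^3).$$
This can be checked from the first two arrival times $\xi_1,\xi_2$. To second order in $c$, the queue empties only through a service before $\xi_1$, or through two services between $\xi_1$ and $\xi_2$. The resulting expression is $\mathbb Ee^{-c\xi_1}-\frac{c^2}2\mathbb E(\xi_2-\xi_1)^2$. It has the same expansion, because $\mathbb E\xi_1=\sqrt{\pi/2}$, $\mathbb E\xi_1^2=2$ and $\mathbb E(\xi_2-\xi_1)^2=2/3$.
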